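\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\II{{\mathbb I}}
\def\RR{{\mathbb R}}
\def\cR{\mathcal{R}}
\def\cB{\mathcal{B}}
\def\cL{\mathcal{L}}
\def\sh{\mathsf{h}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\diag}{diag}
\newcommand{\av}[1]{\left\langle\!\left\langle #1\right\rangle\!\right\rangle}

\title{\bf Exact Action and Field Equations\\ of Spectral Matrix Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The action of Spectral Matrix Gravity consists of the first two heat kernel
coefficients of an operator with a matrix-valued leading symbol. Fucci and
Avramidi derived its field equations to second order in the deformation
parameter. We obtain the action and the field equations in closed covariant
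form for arbitrary deformations. For a flat bundle the action is the
symmetrized trace of the action of general relativity plus commutator terms,
which begin at fourth order. We also show that the spectrum changes beyond
second order. Arbitrarily close to Minkowski space there are vacua with a
ghost, and in four dimensions their linearized Cauchy problem is ill posed.
\end{abstract}

%=================================================================
\section{Introduction}

General relativity describes gravitation by a single metric, whose equations
follow from the Einstein-Hilbert functional
\begin{equation}
S_{\rm EH}=\frac{1}{2\kappa}\int_M dx\;g^{1/2}(R-2\Lambda)\;,
\end{equation}
where $\kappa$ is $8\pi$ times Newton's constant. Both terms are heat kernel
coefficients of the Laplacian. In Avramidi's Matrix Gravity \cite{A03} the
metric becomes a tensor $a^{\mu\nu}$ with matrix components. In the spectral
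version of the theory \cite{A04} the action is again made of heat kernel
coefficients.

The setting is the following. Let $M$ be a closed manifold of dimension $n$
and $V$ a Hermitian vector bundle of rank $N$ with a fixed unitary connection.
On $V$-valued half-densities consider the operator
\begin{equation}\label{L}
L=-\rho^{-1}\nabla_\mu\,\rho\,a^{\mu\nu}\rho\,\nabla_\nu\,\rho^{-1}+Q\;.
\end{equation}
The matrices $a^{\mu\nu}=a^{\nu\mu}$, $\rho$ and $Q$ are Hermitian, $\rho$ is a
positive density of weight $1/2$, and the leading symbol
$H=a^{\mu\nu}\xi_\mu\xi_\nu$ is positive definite for $\xi\neq0$. The
coefficients $A_k$ and the action are defined by
\begin{equation}\label{S}
\Tr e^{-tL}\sim(4\pi t)^{-n/2}\sum_{k\ge0}t^kA_k\;,\qquad
S=\frac{1}{2\kappa N}\,(6A_1-2\Lambda A_0)\;.
\end{equation}

Fucci and Avramidi \cite{FA} put $a^{\mu\nu}=g^{\mu\nu}\II+\lambda h^{\mu\nu}$
and computed $S$, and the corrected Einstein equations, through order
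$\lambda^2$. On de Sitter space they found that the matrix fields have the same
modes as the graviton. Going further requires $A_1$ for a general symbol. A
representation of $A_1$ by iterated Volterra integrals in local coordinates was
given in \cite{A04}, and a similar one in \cite{IM}. Covariant evaluations are
available for special symbols: covariantly constant ones \cite{GBF,AB,Sauro},
and those of the form $g^{\mu\nu}u$ with a single matrix $u$ \cite{IM}. A star
product algorithm that applies to non-scalar symbols is described in \cite{BS}.
The review \cite{A23} points out the need for a geometric description of the
general case. The more recent work \cite{AN} on Matrix Gravity uses a
different action, built from symmetrized products, and applies it to diagonal
matrices.

The goal of this paper is to remove the restriction to weak deformations. We
obtain the following results.
\begin{enumerate}
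\item A covariant formula (\ref{A1}) for $A_1$, valid for every self-adjoint
second-order operator with positive leading symbol. It contains only first
derivatives of $a^{\mu\nu}$ and needs no assumption on the multiplicities of
the eigenvalues of $H$.
\item An exact splitting (\ref{split}) of the action into the symmetrized trace
of general relativity and commutator terms. For a flat bundle the corrections
of \cite{FA} belong entirely to the first part. The commutator terms begin at
order $\lambda^4$, see (\ref{quartic}).
\item The exact field equations (\ref{eqa}) and (\ref{eqrho}).
\item The exact spectrum of the vector modes on vacua in which different
components of $V$ have different speeds of light. These modes contain a ghost,
and for $n=4$ one of them grows at a rate proportional to its wave number.
\end{enumerate}

Our tool is the expansion of the resolvent in the Weyl calculus, which is
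familiar for matrix Hamiltonians in condensed matter physics (see, for example,
\cite{FBMR} for the first order). The main step is the pair of identities
(\ref{I}) and (\ref{II}), which reduce the trace of its second-order term. The
next section fixes the notation.

%=================================================================
\section{Geometric Background}

Choose an auxiliary Riemannian metric $g$. The operator (\ref{L}) does not
depend on it. We write $\nabla$, or a semicolon, for the derivative that
includes both the Levi-Civita connection and the connection $\cB_\mu$ of $V$.
The curvature of $\cB_\mu$ is $\cR_{\mu\nu}$, and
$R_{\mu\nu}=R^\alpha{}_{\mu\alpha\nu}$. Braces $\{\,,\}$ denote the
anticommutator and $\tr$ the fiber trace.

Every formally self-adjoint operator with leading symbol $H$ has the form
\begin{equation}\label{Lgen}
L=-\nabla_\mu a^{\mu\nu}\nabla_\nu
-\frac i2\,(b^\mu\nabla_\mu+\nabla_\mu b^\mu)+W
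\end{equation}
with Hermitian $b^\mu$ and $W$. We put $B=b^\mu\xi_\mu$. The operator (\ref{L})
equals $-(\nabla_\mu-C_\mu^\dagger)a^{\mu\nu}(\nabla_\nu+C_\nu)+Q$ with
$C_\mu=-\rho_{;\mu}\rho^{-1}$, so that in this case
\begin{align}
b^\mu&=-i\,(a^{\mu\nu}C_\nu-C_\nu^\dagger a^{\mu\nu})\;,\nonumber\\
W&=Q+C_\mu^\dagger a^{\mu\nu}C_\nu
-\tfrac12\,(a^{\mu\nu}C_\nu+C_\nu^\dagger a^{\mu\nu})_{;\mu}\;.\label{bW}
\end{align}

A matrix-valued function $Y$ on $T^*M$ has vertical and horizontal derivatives
\begin{equation}\label{hor}
\partial^\mu Y=\frac{\partial Y}{\partial\xi_\mu}\;,\qquad
Y_{;\mu}=\partial_\mu Y+\Gamma^\alpha{}_{\mu\beta}\,\xi_\alpha\partial^\beta Y
+[\cB_\mu,Y]\;,
\end{equation}
which commute with each other. We abbreviate
$H^\mu=\partial^\mu H=2a^{\mu\nu}\xi_\nu$.

Capital indices label the $2n$ canonical coordinates $(x^\mu,\xi_\mu)$. They
are raised with the Poisson tensor, $Y^{x^\mu}=Y_{\xi_\mu}$ and
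$Y^{\xi_\mu}=-Y_{x^\mu}$. Thus
\begin{equation}
X_AY^A=X_{x^\mu}Y_{\xi_\mu}-X_{\xi_\mu}Y_{x^\mu}=-X^AY_A\;.
\end{equation}
Let $D_A=\partial_A+[\cB_A,\,\cdot\,]$, where $\cB_A$ and $\cR_{AB}$ have only
$x$-components. Note that $\cR_A{}^A=0$.

By a normal chart we mean normal coordinates of $g$ together with the radial
gauge for $\cB$. At its center, with $H_{AB}=\partial_A\partial_BH$, we have
(see Appendix A)
\begin{gather}
D_AD_BH=H_{AB}+\tfrac12[\cR_{AB},H]\;,\qquad
\partial_\mu\partial_\nu Y=Y_{;(\mu\nu)}
+S^\alpha{}_{\beta\mu\nu}\,\xi_\alpha\partial^\beta Y\;,\label{hess}\\
S^\alpha{}_{\beta\mu\nu}=\tfrac16(R^\alpha{}_{\mu\beta\nu}+R^\alpha{}_{\nu\beta\mu})\;,
\quad S^\alpha{}_{\alpha\mu\nu}=\tfrac13R_{\mu\nu}\;,
\quad S^\mu{}_{\beta\mu\nu}=-\tfrac16R_{\beta\nu}\;.\label{Scon}
\end{gather}
In any chart the Weyl symbol of (\ref{Lgen}) is $H+\tilde B+\tilde W$, where
$\tilde B=\tilde b^\mu\xi_\mu$ and $\tilde W$ does not depend on $\xi$. At the
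center of a normal chart,
\begin{gather}
\tilde B=B\;,\qquad
\partial_\mu\tilde B=B_{;\mu}-\tfrac i4\{\cR_{\mu\nu},H^\nu\}\;,\nonumber\\
\tilde W=W+\tfrac14a^{\mu\nu}{}_{;\mu\nu}-\tfrac14R_{\mu\nu}a^{\mu\nu}\;.
\label{weyl}
\end{gather}

%=================================================================
\section{Heat Kernel}

Let $G=(H-z)^{-1}$. For a product $Y$ of factors $G$ and of matrices polynomial
in $\xi$ we define
\begin{equation}\label{av}
\av{Y}=g^{-1/2}\int_{\RR^n}\frac{d\xi}{\pi^{n/2}}
\oint\frac{dz}{2\pi i}\;e^{-z}\,Y\;,
\end{equation}
where the contour runs clockwise around the spectrum of $H$. Comparison of the
Neumann series of the resolvent with the Volterra series of the exponential
gives
\begin{equation}\label{simplex}
\oint\frac{dz}{2\pi i}\,e^{-z}\,GX_1G\cdots X_pG
=\int_{\Delta_p}ds\;e^{-s_0H}X_1e^{-s_1H}\cdots X_pe^{-s_pH}\;.
\end{equation}
Here $\Delta_p$ is the simplex $s_j\geq0$, $\sum s_j=1$, of volume $1/p!$. The
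right-hand side is smooth in $(x,\xi)$ and has Gaussian decay in $\xi$, whether
or not the eigenvalues of $H$ cross. We may therefore integrate by parts.

We write $Y\simeq Y'$ if $\av{Y-Y'}$ is the divergence of a local vector field
on $M$. Vertical derivatives, horizontal divergences and divergences
$\partial_AY^A$ of vector fields on $T^*M$ are all $\simeq0$. Integration by
parts in $z$ gives
\begin{equation}\label{dz}
\av{\partial_zY}=\av{Y}\;,\qquad\text{where}\quad\partial_zG=G^2\;.
\end{equation}

In a chart, the Weyl symbol $r_0+r_1+r_2+\cdots$ of $(L-z)^{-1}$ is determined
by $(H-z+\tilde B+\tilde W)\star r=1$, where
\begin{equation}
X\star Y=XY+\tfrac i2\,\partial_AX\,\partial^AY
-\tfrac18\,\partial_A\partial_BX\,\partial^A\partial^BY+\cdots
\end{equation}
and $r_j$ has degree $-2-j$ under $(\xi,z)\to(\tau\xi,\tau^2z)$.

We use the standard theorem on heat asymptotics \cite[Secs.~1.7--1.9]{Gilkey}
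in the following form. If $E$ is a differential operator supported in the
chart, and its Weyl symbol has homogeneous parts $e_k$ of degree $k$, then
\begin{equation}\label{seeley}
\Tr\,(E\,e^{-tL})\sim(4\pi t)^{-n/2}\sum_{j,k}t^{(j-k)/2}
\int dx\;g^{1/2}\av{\tr e_kr_j}\;.
\end{equation}
For smooth families of operators the expansion may be differentiated term by
term. The theorem is usually stated for the left symbol of $E(L-z)^{-1}$. That
symbol differs from $e\star r$, and $e\star r$ differs from $er$, by total
derivatives in $(x,\xi)$, which do not contribute.

Let us introduce
\begin{equation}
J_A=G\,D_AH\;,\qquad K_{AB}=G\,H_{AB}\;,\qquad \Omega=J_AJ^A\;.
\end{equation}
In terms of $J_\mu=GH_{;\mu}$ and $J^\mu=GH^\mu$ the last quantity is a
commutator, $\Omega=[J_\mu,J^\mu]$. The recursion for $r$ reads $r_0=G$ and
\begin{align}
r_1&=-G\big(\tilde BG+\tfrac i2\,\partial_AH\,\partial^AG\big)\;,\nonumber\\
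r_2&=-G\big(\tilde WG+\tilde Br_1+\tfrac i2\,\partial_A\tilde B\,\partial^AG
+\tfrac i2\,\partial_AH\,\partial^Ar_1
-\tfrac18H_{AB}\,\partial^A\partial^BG\big)\;.
\end{align}
We carry out the derivatives and then go to the center of a normal chart, where
\begin{gather}
\partial_AG=-J_AG\;,\qquad\partial_A(G\,\partial_BH)=K_{AB}-J_AJ_B\;,\nonumber\\
\partial_A\partial_BG=(\{J_A,J_B\}-K_{AB})\,G\;.\label{dG}
\end{gather}
The result is
\begin{align}
r_1={}&-GBG+\tfrac i2\,\Omega G\;,\label{r1}\\
r_2={}&-G\tilde WG+GBGBG-\tfrac14XG\nonumber\\
&+\tfrac i2\big(G\,\partial_A\tilde B\,J^A+J_AG\,\partial^A\tilde B
-GB\Omega-\Omega GB-J_AGBJ^A\big)G\;,\label{r2}
\end{align}
with
\begin{align}
X={}&\tfrac12K_{AB}K^{AB}-\{K_{AB},J^AJ^B\}+J^AK_{AB}J^B\nonumber\\
&+\Omega^2+J_AJ_BJ^AJ^B+J_A\Omega J^A\;.\label{X}
\end{align}
By (\ref{hess}) and (\ref{weyl}) these are covariant expressions. From now on
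$r_1$ and $r_2$ are understood at each point of $M$ in this way.

%=================================================================
\section{Evaluation of the Heat Kernel Coefficients}

\subsection{Coefficient $A_0$}

Take for $E$ in (\ref{seeley}) the multiplication by a function. This shows
that the densities of $A_0$ and $A_1$ are $g^{1/2}\av{\tr r_0}$ and
$g^{1/2}\av{\tr r_2}$, and that they can be computed in any chart. In
particular, we recover the known formula
\begin{equation}\label{m}
A_0=\int_Mdx\;g^{1/2}\tr m\;,\qquad
m=\av{G}=g^{-1/2}\int\frac{d\xi}{\pi^{n/2}}\;e^{-H}\;.
\end{equation}

\subsection{Coefficient $A_1$}

We treat the terms of (\ref{r2}) separately, with the notation
\begin{equation}
T_R=R_{\mu\nu}\tr Ga^{\mu\nu}\;,\qquad
F_{pqr}=\tr\cR_{\mu\nu}\,G^pH^\mu G^qH^\nu G^r\;.
\end{equation}
For the first two terms, (\ref{dz}) gives
\begin{equation}\label{easy}
\tr(-G\tilde WG+GBGBG)\simeq-\tr G\tilde W+\tfrac12\tr(GB)^2\;.
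\end{equation}

Next consider the second line of (\ref{r2}). With $Z^A=J^AG^2-GJ^AG$, its trace
is
\begin{equation}\label{lin}
\tfrac i2\tr\big[\partial_A\tilde B\,Z^A
-B\,(\Omega G^2+G\Omega G-J_AGJ^AG)\big]\;.
\end{equation}
By (\ref{weyl}), $\partial_A\tilde B$ is $D_AB$ plus a curvature term. Since
$D_AD^AH=0$, differentiation of the resolvents gives $D_AZ^A=2J_AGJ^AG$. After
an integration by parts the terms with $B$ become
\begin{equation}\label{linB}
-\tfrac i2\tr B\,(\Omega G^2+G\Omega G+J_AGJ^AG)
=-\tfrac i2\,\partial_z\tr B\Omega G\simeq-\tfrac i2\tr GB\Omega\;.
\end{equation}
The curvature term in (\ref{lin}) is
\begin{equation}\label{linF}
\tfrac18(F_{120}-F_{210}-F_{012}+F_{021})\simeq-\tfrac14(F_{210}+F_{012})\;.
\end{equation}
Here we used $F_{120}+F_{210}=-\partial^\mu\tr\cR_{\mu\nu}G^2H^\nu$ and
$F_{012}+F_{021}=-\partial^\nu\tr\cR_{\mu\nu}H^\mu G^2$.

It remains to reduce $\tr XG=\frac12T_1-T_2+T_3+T_4+T_5+T_6$, where
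\begin{align}
T_1&=\tr GK_{AB}K^{AB}\;,& T_2&=\tr G\{K_{AB},J^AJ^B\}\;,\nonumber\\
T_3&=\tr GJ^AK_{AB}J^B\;,& T_4&=\tr G\Omega^2\;,\nonumber\\
T_5&=\tr GJ_AJ_BJ^AJ^B\;,& T_6&=\tr GJ_A\Omega J^A\;.
\end{align}
We eliminate $T_2$ and $T_3$ by two identities.

For the first one, let $Y=G^2$. By (\ref{dG}),
\[
\tr H_{AB}\,\partial^A\partial^BY=2(T_2+T_3-T_1)\;.
\]
By (\ref{hess}), the same quantity equals
\begin{align*}
&\tr\big(H_{;\mu\nu}\,\partial^\mu\partial^\nu Y
-2H^\nu{}_{;\mu}\,\partial^\mu Y_{;\nu}+2a^{\mu\nu}Y_{;\mu\nu}\big)\\
&\qquad+S^\alpha{}_{\beta\mu\nu}\,\xi_\alpha
\tr\big(H^\beta\partial^\mu\partial^\nu Y+2a^{\mu\nu}\partial^\beta Y\big)\;.
\end{align*}
Move all derivatives off $Y$. The first line gives
$(2-4+2)\tr Ya^{\mu\nu}{}_{;\mu\nu}=0$. By (\ref{Scon}) the second gives
$(-\frac23-\frac23)R_{\mu\nu}\tr Ya^{\mu\nu}\simeq-\frac43T_R$. Hence
\begin{equation}\label{I}
T_2+T_3\simeq T_1-\tfrac23T_R\;.
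\end{equation}

The second identity comes from the divergence of the vector field
$\tr G[J^A,\Omega]$. Under the trace we may differentiate with the derivation
$\hat D_A=D_A+[J_A,\,\cdot\,]$. Put $\Phi_{AB}=\frac12G[\cR_{AB},H]$. Then
\begin{gather*}
\hat D_AG=-GJ_A\;,\qquad \hat D_AJ_B=K_{AB}+\Phi_{AB}-J_BJ_A\;,\qquad
\hat D_AJ^A=\Omega\;,\\
\hat D_A\Omega=[K_{AB}+\Phi_{AB},J^B]-J_BJ_AJ^B-\Omega J_A\;.
\end{gather*}
The derivative of $G$ contributes $T_6-T_4$, and that of $J^A$ contributes
nothing. The derivative of $\Omega$ contributes
\[
\tr G[J^A,\hat D_A\Omega]=2T_3-T_2+T_F+2T_5+T_6+T_4\;,
\]
where, because $G[\cR_{\mu\nu},H]G=[G,\cR_{\mu\nu}]$,
\[
T_F=\tr G[\Phi_{\mu\nu},J^\mu J^\nu]=\tfrac12(F_{210}+F_{012})-F_{111}\;.
\]
Therefore
\begin{equation}\label{II}
2T_3-T_2\simeq-2T_5-2T_6-T_F\;.
\end{equation}

Since $T_3-T_2=-\frac13(T_2+T_3)+\frac23(2T_3-T_2)$, the two identities give
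\[
\tr XG\simeq\tfrac16T_1+\tfrac29T_R+T_4-\tfrac13(T_5+T_6)-\tfrac23T_F\;.
\]
Now define
\begin{align}
P&=\Omega^2-\tfrac12[J_A,J_B][J^A,J^B]\nonumber\\
&=\Omega^2-[J_\mu,J^\nu][J_\nu,J^\mu]
-\tfrac12\big\{[J_\mu,J_\nu],[J^\mu,J^\nu]\big\}\;,\label{P}
\end{align}
so that $\tr GP=T_4-T_5+T_6$. We also have $\partial_z\tr K_{AB}K^{AB}=2T_1$
and $\partial_z\tr\Omega^2=2(T_4-T_6)$. By (\ref{dz}),
\begin{equation}\label{XG}
\tr XG\simeq\tfrac1{12}\tr K_{AB}K^{AB}+\tfrac13\tr(\Omega^2+GP)
+\tfrac29T_R-\tfrac23T_F\;.
\end{equation}

Finally we remove the second derivatives of $a^{\mu\nu}$. By (\ref{hess}) the
curvature part of $\tr K_{AB}K^{AB}$ is
$-4S^\alpha{}_{\beta\mu\nu}\xi_\alpha\partial^\beta\tr Ga^{\mu\nu}\simeq\frac43T_R$.
Together with two horizontal integrations by parts, this gives
\begin{align}
\tr K_{AB}K^{AB}&\simeq4\tr GH_{;\mu\nu}Ga^{\mu\nu}
-2\tr GH^\nu{}_{;\mu}GH^\mu{}_{;\nu}+\tfrac43T_R\;,\nonumber\\
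\tr GH_{;\mu\nu}Ga^{\mu\nu}&\simeq2\tr J_\mu J_\nu Ga^{\mu\nu}
-\tr J_\mu Ga^{\mu\nu}{}_{;\nu}\;,\nonumber\\
\tr Ga^{\mu\nu}{}_{;\mu\nu}&\simeq\tr J_\mu Ga^{\mu\nu}{}_{;\nu}\;.
\end{align}

We add (\ref{easy}), (\ref{linB}), (\ref{linF}) and $-\frac14$ times
(\ref{XG}), and multiply by $6$. The coefficient of $T_R$ is
$\frac32-\frac13-\frac16=1$, and that of $F_{210}+F_{012}$ is
$-\frac32+\frac12=-1$. We have proved that \emph{for every operator
(\ref{Lgen}) with positive leading symbol, and for every auxiliary metric,}
\begin{equation}\label{A1}
6A_1=\int_Mdx\;g^{1/2}\big(\cL_{\rm E}-6\tr mW+\cL_{\rm nc}+\cL_\cR\big)\;,
\end{equation}
\emph{where}
\begin{align}
\cL_{\rm E}&=\av{\tr\Big[R_{\mu\nu}Ga^{\mu\nu}-J_\mu Ga^{\mu\nu}{}_{;\nu}
-J_\mu J_\nu Ga^{\mu\nu}+\tfrac14GH^\nu{}_{;\mu}GH^\mu{}_{;\nu}\Big]},\label{LE}\\
\cL_{\rm nc}&=\av{\tr\Big[3(GB)^2-3i\,GB\Omega
-\tfrac12\Omega^2-\tfrac12GP\Big]},\label{Lnc}\\
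\cL_\cR&=-\av{F_{210}+F_{111}+F_{012}}.\label{LR}
\end{align}

The curvature of $g$ enters only through the Ricci tensor. The term
$\tr\Omega^2$ is the square of a commutator of the currents $J_A$, as in the
Skyrme model. The matrix $P$ is the totally antisymmetrized product of four
currents, so $\tr GP$ has the structure of a Wess-Zumino term \cite{Witten}.

An integral over $\xi$ remains, as it does already in $A_0$. It is especially
simple for $n=4$. If $Y$ has degree $-4$, the substitution $z=|\xi|^2z'$ and
the radial integration leave a contour integral of $Y/z'$. Hence $\av{Y}$ is
the mean of $Y|_{z=0}$ over the unit sphere. Every term in (\ref{A1}) has
degree $-4$, or acquires it after one use of (\ref{dz}). In four dimensions the
Lagrangian is thus the mean over $S^3$ of a rational function.

As a check at finite deformation, take $L=\alpha\,d\delta+\beta\,\delta d$ on
one-forms. Here $\nabla a=0$, $b=0$ and $W=\frac12(\alpha+\beta)\mathrm{Ric}$,
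so $\cL_{\rm nc}=0$. Splitting $G$ into its longitudinal and transverse parts,
one finds
\begin{align*}
\cL_{\rm E}-6\tr mW&=\tfrac1nR\,\big[(n-4)\beta-2\alpha\big]
\big[\alpha^{-n/2}+(n-1)\beta^{-n/2}\big]\;,\\
\cL_\cR&=\tfrac1nR\,\big[(n+2)\alpha-(n-4)\beta\big]\alpha^{-n/2}\\
&\quad+\tfrac2nR\,\big[(n-1)\alpha-(n+2)\beta\big]\beta^{-n/2}\;.
\end{align*}
The sum is $R\,[\alpha^{1-n/2}+(n-7)\beta^{1-n/2}]$, which is the value given
by the Hodge decomposition \cite{GBF}.

%=================================================================
\section{Construction of the Action}

\subsection{The exact action}

Equations (\ref{S}), (\ref{bW}), (\ref{m}) and (\ref{A1}) give the action for
arbitrary fields. To compare it with general relativity we use the variables of
\cite{FA},
\begin{equation}\label{par}
a^{\mu\nu}=g^{\mu\nu}\II+\lambda h^{\mu\nu}\;,\qquad
\rho=g^{1/4}e^{\phi}e^{\lambda\sigma}\;,\qquad Q=q\II+\lambda\Theta\;,
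\end{equation}
with traceless matrices $h^{\mu\nu}$, $\sigma$ and $\Theta$. Put
$\sh=h^{\mu\nu}\xi_\mu\xi_\nu$ and $\|h\|=\sup_{|\xi|=1}\|\sh\|$. Let
$\langle\,\cdot\,\rangle$ be the Gaussian average with
$\langle\xi_\mu\xi_\nu\rangle=\frac12g_{\mu\nu}$. Expanding the exponentials in
(\ref{simplex}) we get
\begin{equation}\label{series}
\av{GX_1G\cdots X_pG}=\sum_{k=0}^\infty\frac{(-\lambda)^k}{(p+k)!}
\sum_{k_0+\cdots+k_p=k}
\big\langle\sh^{k_0}X_1\sh^{k_1}\cdots X_p\sh^{k_p}\big\rangle\;.
\end{equation}
The inner sum has $\binom{p+k}{p}$ terms. The series is therefore dominated by
\[
\frac1{p!}\Big\langle e^{|\lambda|\,\|h\|\,|\xi|^2}\prod_j\|X_j\|\Big\rangle\;.
\]
Since $C_\mu$ is entire in $\lambda$, \emph{the weak deformation expansion of
the action converges for $|\lambda|\,\|h\|<1$}, and (\ref{series}) gives each
order as a finite sum of Wick contractions.

The contractions make sense in any signature. As in \cite{FA}, the Lorentzian
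theory is defined by this continuation. It amounts to replacing $\xi_0$ by
$i\xi_0$ in an orthonormal frame of $g$. The bound just given does not use the
Hermiticity of $\sh$ and so applies after the rotation. More generally, the
rotated integrals converge whenever the Hermitian part of the rotated $H$ is
positive.

For a power series in commuting variables $h,\sigma,\Theta$ and their
derivatives, define the symmetrized trace $\Str$ as follows: substitute the
matrices, average each monomial over all orderings, and take the trace. This
prescription is known from the non-Abelian Born-Infeld action \cite{Tseytlin}.
Here it follows from (\ref{LE}). Indeed, $a^{\mu\nu}$ is symmetric, so after
the $z$-integration every term of (\ref{LE}) has the form
\[
\partial_{t_1}\cdots\partial_{t_j}\tr\big(X_0\,e^{-H+t_1X_1+\cdots+t_jX_j}\big)
\Big|_{t=0}\;,\qquad j\le2\;,
\]
with all $X_i$ linear in $a$ or $\nabla a$. A power of a linear combination of
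matrices is a sum of symmetrized products. By cyclicity, the extra factor $X_0$
is symmetrized as well. Hence $\cL_{\rm E}$ is the symmetrized trace of its own
value for $N=1$, and so is $\tr m$.

For $N=1$ we have $b=0$ and $\cL_{\rm nc}=\cL_\cR=0$. Let $\hat g_{\mu\nu}$ be
the inverse of $a^{\mu\nu}$ and write $\rho=\hat g^{1/4}e^{\hat\phi}$. Then $L$
is the Laplacian of $\hat g$ with the potential
$Q+\hat\Delta\hat\phi+|d\hat\phi|^2$. Up to the divergence of a local
expression, our Lagrangian is therefore that of
\begin{equation}
S_{\rm GR}=\frac1{2\kappa}\int_Mdx\;\hat g^{1/2}
\big(\hat R-2\Lambda-6\hat g^{\mu\nu}\hat\phi_{;\mu}\hat\phi_{;\nu}-6Q\big)\;.
\end{equation}

Suppose now that $\cR_{\mu\nu}=0$. In a parallel frame $\Str$ commutes with
differentiation, so it maps divergences to divergences. We conclude that
\begin{equation}\label{split}
S=\frac1N\Str S_{\rm GR}
+\frac1{2\kappa N}\int_Mdx\;g^{1/2}\,(\cL_{\rm nc}+\cL_\rho)\;,
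\end{equation}
where
\begin{equation}\label{Lrho}
\cL_\rho=6\Str(mW)-6\tr(mW)\;.
\end{equation}
If $\rho$ is a scalar, then $b=0$ and $W$ is linear in the matrix fields, so
that $\cL_\rho=0$. In this case \emph{the whole departure from the symmetrized
trace of general relativity is $-\frac12\av{\tr(\Omega^2+GP)}$.}

\subsection{The first non-commutative corrections}

Let $h=g_{\mu\nu}h^{\mu\nu}$. By (\ref{series}) the coefficient of $\lambda^2$
in $\cL_{\rm E}$ is
\begin{align}
\tr\Big[&\tfrac18R\,(h^2+2h_{\mu\nu}h^{\mu\nu})-\tfrac12R_{\mu\nu}hh^{\mu\nu}
-\tfrac12h_{;\mu}h^{\mu\nu}{}_{;\nu}\nonumber\\
&-\tfrac18h_{;\mu}h^{;\mu}-\tfrac14h_{\alpha\beta;\mu}h^{\alpha\beta;\mu}
+\tfrac12h^{\nu\alpha}{}_{;\mu}h^\mu{}_{\alpha;\nu}\Big]\;.\label{second}
\end{align}
For a flat bundle, (\ref{second}) and the expansions of $\tr mW$ and $\tr m$
reproduce the action of \cite[Sec.~5]{FA} after integration by parts.

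We turn to the other terms. With $G_0=(|\xi|^2-z)^{-1}$ we have
\begin{align}
J_\mu&=\lambda G_0\sh_{;\mu}+O(\lambda^2)\;,\nonumber\\
J^\mu&=2\xi^\mu G_0+\lambda\,(G_0\,\partial^\mu\sh-2\xi^\mu G_0^2\,\sh)
+O(\lambda^2)\;.\label{Jexp}
\end{align}
Thus every commutator $[J_A,J_B]$ is $O(\lambda^2)$, and $P=O(\lambda^4)$.
Cyclicity gives $\tr J_AJ_BJ^AJ^B=0$ and $\tr J_A\Omega J^A=-\tr\Omega^2$.
Hence $\tr P=0$ and $\tr GP=O(\lambda^5)$.

Define the symmetric tensors
\begin{gather}
u^{\alpha\beta\gamma}=2\,[h^{(\alpha\beta}{}_{;\mu},h^{\gamma)\mu}]\;,\qquad
w^{\alpha\beta\gamma\delta\epsilon}=2\,[h^{(\alpha\beta},h^{\gamma\delta;\epsilon)}]\;,
\nonumber\\
f^\mu=[h^{\mu\nu},\sigma_{;\nu}]+[\sigma,\sigma^{;\mu}]\;,
\end{gather}
and let $u(\xi)$, $w(\xi)$, $f(\xi)$ be their contractions with $\xi$. By
(\ref{Jexp}) and (\ref{bW}), up to $O(\lambda^3)$,
\[
\Omega=\lambda^2\big(G_0^2\,u(\xi)+G_0^3\,w(\xi)\big)\;,\qquad
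B=i\lambda^2f(\xi)\;.
\]
Under (\ref{av}) the factor $G_0^{k+1}$ turns into $1/k!$ times the Gaussian
average. So the coefficient of $\lambda^4$ in $\cL_{\rm nc}$ is
\[
\tr\big\langle-3f^2+\tfrac32fu+\tfrac12fw
-\tfrac1{12}u^2-\tfrac1{24}uw-\tfrac1{240}w^2\big\rangle\;.
\]
Let a prime denote the contraction of one pair of indices, and a dot the full
contraction of two tensors. The Wick pairings of $u^2$, $uw$ and $w^2$ fall
into classes of sizes $6+9$, $60+45$ and $120+600+225$. We obtain
\begin{align}
\cL_{\rm nc}=-\lambda^4\tr\Big[&\tfrac1{64}\,w\cdot w+\tfrac1{16}\,u\cdot u
+\tfrac5{32}\,u\cdot w'+\tfrac5{64}\,w'\cdot w'\nonumber\\
&+\tfrac3{32}\,u'\cdot u'+\tfrac{15}{128}\,u'\cdot w''
+\tfrac{15}{512}\,w''\cdot w''\nonumber\\
&+\tfrac32\,f\cdot f-\tfrac98\,f\cdot u'-\tfrac{15}{16}\,f\cdot w''\Big]
+O(\lambda^5)\;.\label{quartic}
\end{align}
This is not a divergence. On a flat torus let the only non-zero component be
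$h^{22}=\Psi(x^1)$, and let $\sigma=0$. Then $u=f=0$ and
$w(\xi)=2\xi_1\xi_2^4[\Psi,\partial_1\Psi]$. The quartic term becomes
$-\frac7{128}\lambda^4\tr[\Psi,\partial_1\Psi]^2$, which is positive wherever
the commutator is non-zero.

The term $\cL_\rho$ is given to all orders by (\ref{bW}) and
$m=\langle e^{-\lambda\sh}\rangle$. Both $m$ and $W$ are unchanged when every
product of matrices in them is reversed. For at most three factors, the trace
of a product averaged with its reverse is the symmetrized trace. Hence
$\cL_\rho=O(\lambda^4)$. \emph{For a flat bundle the action therefore equals
$N^{-1}\Str S_{\rm GR}$ through order $\lambda^3$, and for $n,N\ge2$ it differs
from it at order $\lambda^4$.}

If the bundle is curved, a commutator appears earlier. From
$H^\mu GH^\nu=(H-z)J^\mu J^\nu$ and (\ref{Jexp}) we find, up to $O(\lambda^3)$,
\begin{align}
\cL_\cR&=-\tfrac32\lambda^2\tr\cR_{\mu\nu}
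\big\langle\tfrac12[\partial^\mu\sh,\partial^\nu\sh]
-\tfrac23\xi^\mu[\sh,\partial^\nu\sh]\big\rangle\nonumber\\
&=-\tfrac12\lambda^2\tr\cR_{\mu\nu}[h^{\mu\alpha},h^\nu{}_\alpha]\;.
\end{align}
An equal contribution arises when the derivatives in the last term of
(\ref{second}) are commuted to reach the form used in \cite{FA}. For a curved
bundle the term $-\lambda^2N^{-1}\tr\cR_{\mu\nu}[h^{\mu\alpha},h^\nu{}_\alpha]$
must thus be added to the Lagrangian given there.

%=================================================================
\section{The Equations of Motion}

The dynamical fields of \cite{FA} are $g$, $h$, $\phi$ and $\sigma$. By
(\ref{par}), varying them is the same as varying $a^{\mu\nu}$ and $\rho$. Take
a variation supported in a chart. Since
$\delta\Tr e^{-tL}=-t\Tr(\delta L\,e^{-tL})$, equation (\ref{seeley}) gives
\begin{align}
\delta A_0&=-\int dx\;g^{1/2}\tr\,\delta a^{\mu\nu}\av{\xi_\mu\xi_\nu G}\;,\nonumber\\
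\delta A_1&=-\int dx\;g^{1/2}\tr\big(\delta a^{\mu\nu}m_{\mu\nu}
+\delta\tilde b^\mu m_\mu+\delta\tilde W\,m\big)\;,\label{var}
\end{align}
where
\begin{equation}
m_\mu=\av{\xi_\mu r_1}\;,\qquad m_{\mu\nu}=\av{\xi_\mu\xi_\nu r_2}\;,
\end{equation}
and, in this one step, $r_1$ and $r_2$ are the symbols in the given chart.

In the chart $L=-(\partial_\mu-U_\mu^\dagger)a^{\mu\nu}(\partial_\nu+U_\nu)+Q$
with $U_\mu=C_\mu+\cB_\mu-\frac14\partial_\mu\log g$. So $\tilde b^\mu$ and
$\tilde W-\frac14\partial_\mu\partial_\nu a^{\mu\nu}$ are given by (\ref{bW})
with $U$ in place of $C$ and with partial derivatives. We substitute them in
(\ref{var}) and integrate by parts.

The coefficients of $\delta a^{\mu\nu}$ and $\delta U_\mu$ are tensor
densities, because $A_1$ is invariant. We may therefore evaluate them at the
center of a normal chart. There $U_\mu=C_\mu$, the symbols $r_1$ and $r_2$ are
(\ref{r1}) and (\ref{r2}), and
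$\partial_\mu\partial_\nu(g^{1/2}m)=m_{;(\mu\nu)}-\frac13R_{\mu\nu}m$. With
\begin{equation}
\eta_\mu=\tfrac12m_{;\mu}-i\,m_\mu\;,
\end{equation}
the variation with respect to $a^{\mu\nu}$ yields
\begin{align}
&m_{\mu\nu}+\tfrac14m_{;(\mu\nu)}-\tfrac1{12}R_{\mu\nu}m\nonumber\\
&\qquad+C_{(\mu}mC^\dagger_{\nu)}+C_{(\mu}\eta_{\nu)}
+\eta^\dagger_{(\mu}C^\dagger_{\nu)}
=\tfrac13\Lambda\av{\xi_\mu\xi_\nu G}\;.\label{eqa}
\end{align}

The terms of $-\delta A_1$ that contain $\delta U$ are
$\int dx\,g^{1/2}\tr\delta U_\nu\,j^\nu$ and its complex conjugate, where
$j^\nu=(\eta_\mu+mC_\mu^\dagger)a^{\mu\nu}$. A variation of $\rho$ gives
$\delta U_\nu=-\rho\,(\rho^{-1}\delta\rho)_{;\nu}\,\rho^{-1}$. Hence the second
equation is
\begin{equation}\label{eqrho}
(\rho^{-1}j^\nu\rho)_{;\nu}\,\rho^{-1}+\text{Hermitian conjugate}=0\;.
\end{equation}

Together with (\ref{A1}), the system (\ref{eqa}), (\ref{eqrho}) is our main
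result. \emph{These are the non-commutative Einstein equations for every value
of the deformation parameter at which the operator is elliptic with positive
symbol.} They are of second order, and (\ref{series}) expands them to any order
in $\lambda$.

To check the normalization, put $\lambda=0$. Then $m=\II$, $\eta_\mu=0$,
$C_\mu=-\phi_{;\mu}$ and $X=\frac43G_0^2R^{\alpha\beta}\xi_\alpha\xi_\beta$, so
that $m_{\mu\nu}=\frac1{12}(Rg_{\mu\nu}-R_{\mu\nu})-\frac12Wg_{\mu\nu}$. The
system reduces to $\Box\phi=0$ and
\[
R_{\mu\nu}-\tfrac12g_{\mu\nu}R+\Lambda g_{\mu\nu}
=6\phi_{;\mu}\phi_{;\nu}-3g_{\mu\nu}(\phi_{;\alpha}\phi^{;\alpha}+q)\;,
\]
in agreement with \cite{FA}.

%=================================================================
\section{Spectrum of Matrix Gravity near Minkowski and De Sitter Space}

Let $n\geq3$ and $N\ge2$, and take $Q=0$ and $\cB=0$. For positive constants
$c_1,\dots,c_N$ consider the metrics
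\begin{equation}
g_j=-dt^2+c_j^{-2}e^{2\theta t}\,d\mathbf{x}^2\;,\qquad
(n-1)(n-2)\,\theta^2=2\Lambda\;,
\end{equation}
and the fields
\begin{equation}\label{vac}
a^{\mu\nu}=\diag(g_j^{\mu\nu})\;,\qquad\rho=\diag(|g_j|^{1/4})\;.
\end{equation}
These are exact solutions. On diagonal fields the action is a sum of copies of
$S_{\rm GR}$, each of which is stationary. The off-diagonal first variations
vanish by invariance under constant diagonal unitary matrices. When all $c_j$
coincide, (\ref{vac}) is Minkowski space or the de Sitter vacuum of \cite{FA}.

By the same invariance, each off-diagonal entry of the perturbation decouples
from the others in the quadratic action. We study the entry $(1,2)$. Spatial
symmetry separates helicities $2$, $1$ and $0$. The field $\delta\rho$ has
helicity $0$, so we put $\delta\rho=0$. The helicity-one sector is then the
same whether $\rho$ is independent or is expressed through $a^{\mu\nu}$, as in
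\cite[Sec.~7]{FA}.

We begin with $\theta=0$ and compute on a Euclidean torus, with
$g_j^{00}=\alpha>0$. Let
$\delta a^{\mu\nu}_{12}=\psi^{\mu\nu}e^{il\cdot x}$, so that
$\delta L=-\partial_\mu\delta a^{\mu\nu}\partial_\nu$. Write $\bar s=1-s$, and
regard $g_j$ and $\psi$ as bilinear forms on covectors. By Duhamel's formula
the second-order part of the heat trace, per unit coordinate volume, is
\begin{equation}\label{duh}
t^2\int_0^1ds\int\frac{dp}{(2\pi)^n}\;|\psi(p,p-l)|^2\,
e^{-t[s\,g_1(p,p)+\bar s\,g_2(p-l,p-l)]}\;.
\end{equation}
We have replaced the sum over momenta by an integral. By Poisson summation the
error is $O(t^\infty)$.

Introduce the interpolating metric $\gamma^{\mu\nu}=sg_1^{\mu\nu}+\bar sg_2^{\mu\nu}$,
which is familiar from field theory on multi-metric backgrounds
\cite{Drummond}. Put $l'=s\gamma^{-1}g_1l$, $l''=l-l'$ and $p=\xi+l''$. The
bracket in the exponent becomes $\gamma(\xi,\xi)+\gamma(l',l'')$, and
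\[
\psi(p,p-l)=\psi(\xi,\xi)+\psi(\xi,l''-l')-\psi(l',l'')\;.
\]
The contribution to $A_1$ is the part of (\ref{duh}) that is quadratic in $l$.
The Gaussian integral gives
\begin{align}
A_1^{(2)}=\int_0^1\frac{ds}{\sqrt{\det\gamma^{\mu\nu}}}
\Big[&\tfrac12\,|\psi(\,\cdot\,,l''-l')|^2
-\mathrm{Re}\big(\bar\psi^\mu{}_\mu\,\psi(l',l'')\big)\nonumber\\
&-\tfrac14\gamma(l',l'')\big(2\bar\psi_{\mu\nu}\psi^{\mu\nu}
+|\psi^\mu{}_\mu|^2\big)\Big]\;,\label{hessian}
\end{align}
where indices are moved with $\gamma$. This is exact in $g_1$ and $g_2$.

For helicity one take $l=(\omega,k,0,\dots,0)$, with non-zero components
$\psi^{02}=\psi_0$ and $\psi^{12}=\psi_1$. Each of the $n-2$ transverse
directions gives one such pair. Let
\[
\beta=sc_1^2+\bar sc_2^2\;,\qquad v=sc_1^2/\beta\;,\qquad\bar v=1-v\;,\qquad
\nu=\tfrac12(n+1)\;.
\]
Then $l'=(s\omega,vk,0,\dots,0)$ and
$\gamma(l',l'')=\alpha s\bar s\,\omega^2+\beta v\bar v\,k^2$. Apart from the
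factor $\alpha^{-1/2}$, which belongs to the volume element, (\ref{hessian})
equals
\begin{align*}
\int_0^1ds\,\beta^{-\nu}\Big[&\tfrac12\big|(1-2s)\omega\psi_0+(1-2v)k\psi_1\big|^2\\
&-(\alpha s\bar s\,\omega^2+\beta v\bar v\,k^2)
\big(\alpha^{-1}|\psi_0|^2+\beta^{-1}|\psi_1|^2\big)\Big]\;.
\end{align*}
The Lorentzian form is obtained by setting $\alpha=-1$. It is
\begin{align}
&I_1\omega^2|\psi_0|^2+I_2k^2|\psi_1|^2
+I_3\big(\omega^2|\psi_1|^2+c_1^2c_2^2k^2|\psi_0|^2\big)\nonumber\\
&\qquad+2I_4\,\omega k\,\mathrm{Re}(\bar\psi_0\psi_1)\;,\label{form}
\end{align}
where
\begin{align}
I_1&=\tfrac12\int_0^1(1-6s\bar s)\beta^{-\nu}ds\;,&
I_2&=\tfrac12\int_0^1(1-6v\bar v)\beta^{-\nu}ds\;,\nonumber\\
I_3&=\int_0^1s\bar s\,\beta^{-\nu-1}ds\;,&
I_4&=\tfrac12\int_0^1(1-2s)(1-2v)\beta^{-\nu}ds\;.\label{Is}
\end{align}

If $c_1=c_2$, then $I_1=I_2=0$ and (\ref{form}) is
$I_3|\omega\psi_1+c_1^2k\psi_0|^2$. The vector mode is pure gauge, as in
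general relativity and in \cite{FA}.

Now let $c_1\ne c_2$. Since $(s^2\bar s^2)''=2(1-6s\bar s)$, two integrations
by parts give
\begin{equation}\label{I1}
I_1=\tfrac14\,\nu(\nu+1)\,(c_1^2-c_2^2)^2\int_0^1s^2\bar s^2\beta^{-\nu-2}\,ds>0\;.
\end{equation}
The shift $\psi_0$ has acquired a kinetic term. Both $I_1$ and $I_3$ are
positive, so there are no constraints and the Cauchy data of $\psi_0$ and
$\psi_1$ are arbitrary. The last term of (\ref{form}) is linear in time
derivatives and drops out of the energy, which is a positive multiple of
\begin{equation}
I_1|\dot\psi_0|^2+I_3|\dot\psi_1|^2
-c_1^2c_2^2I_3k^2|\psi_0|^2-I_2k^2|\psi_1|^2\;.
\end{equation}
This form takes both signs. \emph{Thus for $c_1\neq c_2$ and any $n\ge3$ the
vector modes are dynamical and their energy is unbounded below.} They are not
gauge modes. Diffeomorphisms keep (\ref{vac}) diagonal, and internal rotations
change $a^{\mu\nu}$ only in helicity $0$.

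This also provides a check of (\ref{A1}). For $\psi_0$ depending on time alone,
the terms of $\cL_{\rm E}$ cancel and $P=0$. With $c_{1,2}^2=1\pm\varepsilon$,
the term $-\frac12\tr\Omega^2$ gives
$\frac15\nu(\nu+1)\varepsilon^2\omega^2|\psi_0|^2$ to leading order. By
(\ref{I1}) this is $6I_1\omega^2|\psi_0|^2$. So the kinetic term of the shift
originates in the quartic vertex (\ref{quartic}).

For $n=4$ the integrals (\ref{Is}) are rational in $c_1$ and $c_2$ (see
Appendix B). Put
\[
y=\frac{(c_1+c_2)^2}{c_1c_2}>4\;,\qquad\zeta=\frac{\omega^2}{c_1c_2k^2}\;.
\]
By (\ref{Ival}), the determinant of (\ref{form}) vanishes when
\[
\big[5(y-4)(y+3)\zeta+4(y+1)\big]\big[4(y+1)\zeta-\tfrac17(y-4)(y+3)\big]
=(y^2-y+8)^2\zeta\;.
\]
We have $(y^2-y+8)^2-16(y+1)^2=(y-4)(y-1)(y^2+3y+12)$, so the factor $y-4$
cancels. The exact dispersion relation is
\begin{equation}\label{disp}
35\,\zeta^2-\frac{3\,(y^3+2y^2-y-22)}{(y+1)(y+3)}\;\zeta-1=0\;.
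\end{equation}
The product of the roots is $-1/35$, so one root $\zeta_-$ is negative. The
corresponding solutions grow like $\exp\big(\sqrt{-\zeta_-c_1c_2}\,|k|\,t\big)$.
No Sobolev norm of the Cauchy data controls them at a later time.
\emph{In four dimensions the linearized Cauchy problem is therefore ill posed
whenever $c_1\neq c_2$.}

The growth rate does not tend to zero with the deformation. As $c_2\to c_1$,
equation (\ref{disp}) becomes $35\zeta^2-6\zeta-1=0$, and
\begin{equation}
\zeta_-\longrightarrow\frac{3-2\sqrt{11}}{35}\;.
\end{equation}

For $\theta\ne0$ the helicity-one sector still decouples. The principal part of
its equations at a point depends only on the values of the background fields
there. Its characteristic equation is therefore (\ref{disp}) with $k$ replaced
by $ke^{-\theta t}$. Arbitrarily close to four-dimensional de Sitter space
there are thus solutions on which the linearized equations have non-real
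characteristics.

%=================================================================
\section{Concluding Remarks}

We have computed the action and the field equations of Spectral Matrix Gravity
without expanding in the deformation parameter. The formula (\ref{A1}) holds
for all self-adjoint second-order systems with positive symbol on closed
manifolds, so it can be used outside this model.

The splitting (\ref{split}) explains why the spectrum found in \cite{FA} looks
like that of general relativity. For a flat bundle, the action through third
order is the symmetrized trace of $S_{\rm GR}$. It is known that the gauge
symmetries of several massless gravitons cannot survive two-derivative
cross-interactions \cite{BDGH}. Matrix Gravity does not require these
symmetries \cite{A04}, so that theorem does not determine its spectrum.
Section 7 shows that the vector modes, which decouple on the commutative
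vacuum, return on neighboring vacua with negative energy.

The instability is a statement about the linearized equations of the Lorentzian
continuation of (\ref{S}), with the connection of $V$ held fixed as in
\cite{FA}. We make no claim about versions of the theory with a dynamical
connection, with symmetry-breaking fields or with higher heat kernel
coefficients. It would be interesting to know whether any of them removes the
kinetic term (\ref{I1}). Equations (\ref{eqa}) and (\ref{eqrho}) also make it
possible to look for non-commutative black holes and cosmologies at finite
deformation, a problem raised in \cite{FA} that we leave open.

%=================================================================
\appendix
\section*{Appendix A. Coincidence Limits}
\setcounter{equation}0
\renewcommand\theequation{A.\arabic{equation}}

Let $\chi_\mu=\frac14\partial_\mu\log g$. At the center of a normal chart
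$\Gamma$, $\cB$ and $\chi$ vanish, and
\begin{equation}\label{normal}
\partial_{(\mu}\Gamma^\alpha{}_{\nu)\beta}=-S^\alpha{}_{\beta\mu\nu}\;,\qquad
\partial_\mu\cB_\nu=\tfrac12\cR_{\mu\nu}\;,\qquad
\partial_\mu\chi_\nu=-\tfrac16R_{\mu\nu}\;.
\end{equation}
Differentiating $D_BH$ and (\ref{hor}) once more gives (\ref{hess}). For $Y=H$
it implies
\begin{equation}\label{dda}
\partial_\mu\partial_\nu a^{\mu\nu}
=a^{\mu\nu}{}_{;\mu\nu}-\tfrac13R_{\mu\nu}a^{\mu\nu}\;.
\end{equation}

The Weyl symbol of $-\partial_\mu a^{\mu\nu}\partial_\nu$ is
$H+\frac14\partial_\mu\partial_\nu a^{\mu\nu}$, and that of
$-\frac i2(b^\mu\partial_\mu+\partial_\mu b^\mu)$ is $B$. On half-densities,
\[
\nabla_\mu a^{\mu\nu}\nabla_\nu
=(\partial_\mu+\cB_\mu+\chi_\mu)\,a^{\mu\nu}(\partial_\nu+\cB_\nu-\chi_\nu)\;.
\]
We apply the algebra that led to (\ref{bW}), with $\cB-\chi$ in place of $C$
and with partial derivatives. Throughout the chart this gives
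\begin{equation}
\tilde B=B-\tfrac i2\{\cB_\nu,H^\nu\}\;,
\end{equation}
and at the center
\begin{equation}
\tilde W=W+\tfrac14\partial_\mu\partial_\nu a^{\mu\nu}
-\tfrac12[a^{\mu\nu},\partial_\mu\cB_\nu]+a^{\mu\nu}\partial_\mu\chi_\nu\;.
\end{equation}
The commutator vanishes because $a^{\mu\nu}$ is symmetric. Substituting
(\ref{normal}) and (\ref{dda}), we obtain (\ref{weyl}).

%=================================================================
\section*{Appendix B. Integrals}
\setcounter{equation}0
\renewcommand\theequation{B.\arabic{equation}}

We evaluate (\ref{Is}) for $\nu=5/2$. Let $\Sigma=c_1+c_2$ and $\Pi=c_1c_2$, so
that $y=\Sigma^2/\Pi$. The integrals $M_r=\int_0^1\beta^{-r}ds$ are elementary:
\begin{equation}
M_{1/2}=\frac2\Sigma\;,\qquad M_{3/2}=\frac2{\Sigma\Pi}\;,\qquad
M_{5/2}=\frac{2(\Sigma^2-\Pi)}{3\Sigma\Pi^3}\;.
\end{equation}
The integrals $N_r=\int_0^1s\bar s\,\beta^{-r}ds$ follow from
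$\partial_{c_1}\partial_{c_2}M_r=4r(r+1)\,\Pi\,N_{r+2}$:
\begin{equation}
N_{5/2}=\frac4{3\Sigma^3\Pi}\;,\quad
N_{7/2}=\frac{4(y+1)}{15\Sigma^3\Pi^2}\;,\quad
N_{9/2}=\frac{4(3y^2-3y-1)}{105\Sigma^3\Pi^3}\;.
\end{equation}
Since $v\bar v=\Pi^2s\bar s/\beta^2$ and
$(1-2s)(1-2v)=1-2(c_1^2+c_2^2)s\bar s/\beta$, we have
\begin{align*}
I_1&=\tfrac12M_{5/2}-3N_{5/2}\;,& I_2&=\tfrac12M_{5/2}-3\Pi^2N_{9/2}\;,\\
I_3&=N_{7/2}\;,& I_4&=\tfrac12M_{5/2}-(y-2)\,\Pi\,N_{7/2}\;.
\end{align*}
With $\mathcal{N}=15\Sigma^3\Pi$ the result is
\begin{align}
\mathcal{N}I_1&=5(y-4)(y+3)\;,& \mathcal{N}I_2&=-\tfrac17(y-4)(y+3)\;,\nonumber\\
\mathcal{N}\,\Pi I_3&=4(y+1)\;,& \mathcal{N}I_4&=y^2-y+8\;.\label{Ival}
\end{align}

%=================================================================
\end{document}
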